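\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{qes}[theorem]{Question}
\newtheorem{exm}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\sHom}{\mathit{Hom}}
\newcommand{\quot}{\mathsf{Quot}}
\newcommand{\IQ}{\mathsf{IQ}}
\newcommand{\GW}{\mathsf{GW}}
\newcommand{\bun}{\mathbf{Bun}}
\newcommand{\vd}{\mathrm{vd}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
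\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title[The standard conjectures for Quot schemes]{The standard conjectures for Quot schemes and Gromov--Witten varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Grothendieck's standard conjectures for Quot schemes and isotropic Quot schemes over a curve, whenever they are smooth of the expected dimension. We prove the same for the stable map compactification of the space of sections of any $G/P$-bundle, with arbitrary Schubert conditions. This includes the Quot schemes and stable map spaces of general bundles in every genus, rank and degree. These spaces have self-dual Chow--K\"unneth decompositions satisfying the hard Lefschetz theorem. We also show that all monodromy invariant classes on a product of two such spaces are algebraic.
\end{abstract}
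\maketitle

\section{Introduction}

Let $C$ be a smooth projective complex curve of genus $g$, and let $V$ be a vector bundle of rank $N$ over $C$. We write $\quot_d(V,r)$ for the scheme of subsheaves of $V$ of rank $r$ and degree $-d$. If $V$ carries a non-degenerate symplectic or symmetric form $\sigma:V\otimes V\to L$, the subsheaves on which $\sigma$ vanishes make up the isotropic Quot scheme $\IQ_d(V,\sigma,r)$.

Virtual fundamental classes on these schemes were constructed by Marian and Oprea \cite{MO} and by Sinha \cite{Si}, who evaluated integrals of tautological classes by formulas of Vafa--Intriligator type. Such integrals are unchanged by deformations of the bundle. They are computed at a split bundle, where a torus acts, and they acquire their geometric meaning at a general bundle. In dimension zero, for instance, they count maximal subbundles \cite{Ho}, \cite{CCH}.

In positive dimension, a general bundle gives a smooth projective variety $\quot_d(V,r)$, and the tautological classes see only part of its intersection theory. The basic questions about the rest are Grothendieck's standard conjectures \cite{Gr}, \cite{Kl}. They ask whether the K\"unneth projectors and the inverse of the Lefschetz operator are algebraic, and whether the class of a cycle is determined by its intersection numbers.

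The conjectures are known for several moduli spaces attached to $C$. Del Ba\~no \cite{dB} and Arapura \cite{Ar} treated the smooth projective moduli spaces of stable and parabolic bundles. For Quot schemes of torsion quotients, see \cite{Ar}, \cite{BFP}. The Quot schemes of the trivial bundle on $\PP^1$ have cell decompositions \cite{St}. In each case the motive is built from that of $C$, by means of a torus action, a stratification or a tautological formula for the diagonal. A general bundle of rank $N$ in genus $g\ge2$ has only scalar automorphisms, and the diagonal of its Quot scheme fails to be tautological already in dimension zero. For $r=1$ or $N-1$ one can use the weak Lefschetz theorem. To our knowledge, the intermediate ranks were open.

In this paper, we prove the standard conjectures in all ranks and genera, and for all reductive structure groups. Throughout, Chow groups and (co)homology have rational coefficients.

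\subsection{The moduli spaces}
Let $G$ be a connected reductive group, with a maximal torus, Borel subgroup and parabolic subgroup $T\subset B\subset P$. Put $X=G/P$. Let $E$ be a $G$-bundle over $C$, let $p_1,\dots,p_n\in C$ be distinct points ($n\ge0$), and choose flags $b_i\in E_{p_i}/B$. The degree of a map from a curve to $E/P$ is an element of $\Hom(\Hom(P,\CC^*),\mathbb Z)$.

For each $i$, choose a word of length $\ell_i$ in the simple reflections. Its Bott--Samelson variety $\Sigma_i$ is smooth of dimension $\ell_i$ and maps $B$-equivariantly to $X$. Every Schubert variety has a resolution of this form. Twisting by the $B$-torsor $b_i$ gives a map $\Sigma_i(b_i)\to E_{p_i}/P$. We define the \emph{Gromov--Witten variety}
\[
\GW_d(E,b)=\overline{M}_{g,n}(E/P,d)\times_{(E/P)^n}\prod_{i=1}^n\Sigma_i(b_i),
\]
where $\overline{M}_{g,n}(E/P,d)$ parameterizes the stable maps $f$ of degree $d$ which have degree one over $C$. It is a Deligne--Mumford stack with projective coarse space \cite{AO}. If $T_{\mathrm{rel}}$ is the relative tangent bundle of $E/P\to C$, its expected dimension is
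\[
\vd=\deg f^*T_{\mathrm{rel}}+(1-g)\dim X-\sum_{i=1}^n(\dim X-\ell_i).
\]

We regard $V$ as a $GL_N$-bundle, and $(V,\sigma,L)$ as a bundle for $GSp_N$ or for the identity component of $GO_N$. Accordingly, \emph{when $\sigma$ is symmetric and $N$ is even, we always assume $\det V\cong L^{N/2}$}. The expected dimension $\vd$ of $\quot_d$ is $\chi(S^\vee\otimes V/S)$, where $S$ is the subsheaf. For $\IQ_d$ one subtracts $\chi(\wedge^2S^\vee\otimes L)$ or $\chi(\Sym^2S^\vee\otimes L)$.

\begin{defn}
A \emph{space of reductions} is any of $\quot_d(V,r)$, $\IQ_d(V,\sigma,r)$ and $\GW_d(E,b)$. It is \emph{unobstructed} if it is empty or smooth of pure dimension $\vd$.
\end{defn}

\subsection{The standard conjectures}
Our main result holds at the level of Chow motives.

\begin{theorem}\label{thm:main}
Let $Y$ be an unobstructed space of reductions, of dimension $e$, over any curve $C$. There are an ample class $h$ and orthogonal idempotents $\pi_0,\dots,\pi_{2e}\in\CH^e(Y\times Y)$, whose sum is the diagonal, such that:
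\begin{itemize}
\item[(i)] $\pi_i$ acts on $H^*(Y)$ as the projection onto $H^i(Y)$;
\item[(ii)] the transpose of $\pi_i$ is $\pi_{2e-i}$;
\item[(iii)] for $i<e$, the class $h^{e-i}$ induces an isomorphism of Chow motives
\[
(Y,\pi_i)\xrightarrow{\ \sim\ }(Y,\pi_{2e-i})(e-i).
\]
\end{itemize}
\end{theorem}

Part (i) is the Chow--K\"unneth decomposition conjectured by Murre \cite{Mu}. Part (iii) is the analogue of K\"unnemann's theorem for abelian varieties \cite{Ku}. The following consequence is formal, by the Hodge--Riemann relations and \cite{Kl}.

\begin{cor}\label{cor:standard}
Every finite product of unobstructed spaces of reductions satisfies the standard conjectures of Lefschetz and K\"unneth type, and homological and numerical equivalence agree on it.
\end{cor}

\begin{exm}
On any curve, $\quot_d(V,r)$ is unobstructed for general $V$, and $\GW_d(E,b)$ is unobstructed for general $(E,b)$ (Lemma \ref{lem:smooth}). There is no condition on the degree. In particular, the theorem applies to the stable map compactification of the space of isotropic subbundles of a general symplectic or orthogonal bundle, in every rank. It also applies to the first non-empty $\IQ_d$ of such a bundle, which is the variety of its maximal isotropic subbundles.
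\end{exm}

\begin{exm}
Take $C=\PP^1$, with $E$ trivial and the flags general. For $d=0$, the spaces $\GW_d$ resolve the intersections of any number of Schubert varieties in general position. For $n=3$, they resolve the varieties of rational curves meeting three general Schubert varieties, which underlie quantum Schubert calculus.
\end{exm}

\begin{cor}\label{cor:charp}
Over an algebraically closed field of positive characteristic, every unobstructed Quot scheme of a vector bundle on a smooth projective curve satisfies the standard conjectures of Lefschetz and K\"unneth type in $\ell$-adic cohomology.
\end{cor}

\subsection{Invariant cycles}
The Lefschetz and K\"unneth classes are invariant under monodromy. In fact all invariant classes are algebraic. This holds even for singular spaces, and so applies to $\IQ_d$ in every degree. For proper $Z$, put
\[
H_k^{\mathrm{pure}}(Z)=W_{-k}H_k(Z).
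\]
This is the image of the homology of a resolution, and it is all of $H_k(Z)$ when $Z$ is smooth.

\begin{theorem}\label{thm:invariant}
Let $Y$ and $Y'$ be spaces of reductions attached to the same data $(C,p,E,b)$. Their parabolic subgroups, degrees and Schubert conditions may differ. Assume that $(C,p,E,b)$ is very general, or that $Y$ and $Y'$ are unobstructed. Then every class in $H_*^{\mathrm{pure}}(Y\times Y')$ which is monodromy invariant as $(C,p,E,b)$ varies is algebraic.
\end{theorem}

For unobstructed spaces, this says that every monodromy equivariant linear map $H^*(Y)\to H^*(Y')$ is induced by an algebraic correspondence. We do not prove the Hodge conjecture for very general $Y$. What is missing is the following.

\begin{qes}
Are the Hodge classes on $Y$ with finite, non-trivial monodromy algebraic?
\end{qes}

\subsection{Pairs of reductions}
Rather than describing the cycles on a single $Y$, we study the fibre square of the universal family. Using cycles on such a fibre square together with Deligne's invariant cycle theorem is an idea of Voisin \cite{Vo}, who applied it to complete intersections.

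Fix $(C,p)$, let $\cB$ be the stack of pairs $(E,b)$, and let $\cY,\cY'\to\cB$ be two universal spaces of reductions. We call a stack \emph{generated by $C$} if its cycles, with arbitrary parameters, come from powers of $C$ through correspondences (Definition \ref{def:generated}).

\begin{theorem}\label{thm:square}
Over any open substack of $\cB$ of finite type, $\cY\times_{\cB}\cY'$ is generated by $C$.
\end{theorem}

The fibre product parameterizes a bundle together with two reductions. We stratify it by their generic relative position, as one does for the constant term of an Eisenstein series (compare \cite{BG}). After a sufficiently large Hecke modification, the relative position becomes constant along the curve. What remains is a bundle for a solvable group, together with local data lying in intersections of Schubert cells with semi-infinite orbits.

\subsection{Plan of the paper}
Section \ref{sec:families} sets up the universal families, and Section \ref{sec:generated} collects formal properties of stacks generated by $C$. Section \ref{sec:pairs} contains the main geometric argument. We add the boundary in Section \ref{sec:boundary}, which proves Theorem \ref{thm:square}. Theorems \ref{thm:invariant} and \ref{thm:main} are proved in Sections \ref{sec:invariant} and \ref{sec:CK} respectively.

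\section{Universal families}\label{sec:families}

We will need to vary the curve as well as the bundle. Let $M$ be a smooth irreducible affine variety carrying a versal projective family of smooth $n$-pointed curves. Any finite type open substack of the stack of pairs $(E,b)$ over $M$ has a $GL_k$-torsor, for some $k$, which is a scheme smooth over $M$. To obtain it, take the vector bundle associated to a faithful representation, and choose a basis of the sections of a large twist; see \cite{Wa}.

A \emph{chart} is an irreducible affine open subset $\cS$ of such a torsor. Every $(C,p,E,b)$ occurs in a chart. Each kind of space of reductions gives a proper family $\cY_{\cS}\to\cS$, whose coarse space is projective over $\cS$. We denote its fibres by $Y_s$.

\begin{lem}\label{lem:smooth}
The set of $s\in\cS$ with $Y_s$ unobstructed is open, and $\cY_{\cS}$ is smooth over it. For $\quot_d$ and $\GW_d$, this set is dense in each fibre of $\cS\to M$.
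\end{lem}

\begin{proof}
For $\quot_d$ and $\GW_d$, it is enough to show that $\cY_{\cS}$ is smooth over $M$, of dimension $\dim\cS+\vd$. The assertions then follow from properness and generic smoothness. For $\quot_d$, this is the smoothness of the stack of short exact sequences of sheaves on a curve.

For $\GW_d$ we follow \cite[Proposition 2.4.1]{Ca}, which treats $P=B$ and $n=0$. Let $f:(C',y_1,\dots,y_n)\to E/P$ be the stable map and $c:C'\to C$ its projection. The curve $C'$ consists of $C$ and trees of rational curves, called tails. The obstruction to deforming $(C',c)$ over a deformation of $C$ lies in the cokernel of
\[
\Ext^1(\Omega_{C'},\cO_{C'})\to H^1(C',c^*T_C)=H^1(C,T_C).
\]
This cokernel is zero, since the tails can be carried along any deformation of $C$. Sliding tails and markings along $C$ shows that the conditions $c(y_i)=p_i$ are transverse. The obstruction to deforming $f$ lies in $H^1(C',f^*T_{\mathrm{rel}})$. This is a quotient of $H^1(C',c^*\ad E)=H^1(C,\ad E)$, so the obstruction can be removed by changing the deformation of $E$. Finally, $b_i$ and the point of $\Sigma_i(b_i)$ range over a fibre of the smooth map $G\times^B\Sigma_i\to X$. The dimension is given by Riemann--Roch.

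For $\IQ_d$, consider the deformation complex of \cite{Si} at a subsheaf $S$,
\[
J=[\sHom(S,S)\to\sHom(S,V)\to\sHom(\wedge^2S,L)],
\]
placed in degrees $-1,0,1$, with $\Sym^2$ in the symmetric case. By \cite[Theorem 1.1]{Si}, the tangent space is $\mathbb H^0(J)$, and its dimension is $\vd+\dim\mathbb H^1(J)$. Thus $\mathbb H^1(J)=0$ along an unobstructed fibre. Given a small extension of a deformation of $(C,V,\sigma)$, local lifts of $S\to V$ define a \v Cech cocycle whose class in $\mathbb H^1(J)$ is the obstruction to a global isotropic lift. Hence the family is smooth along such a fibre, and we conclude by properness.
\end{proof}

\section{Stacks generated by a curve}\label{sec:generated}

\subsection{Formal properties}
In this section, stacks are of finite type over $\CC$ and have affine stabilizers. We use the Chow groups of \cite{Kr}; see also \cite[Appendix B]{BS}. A \emph{stratification} is a finite partition into locally closed substacks which can be ordered so that the initial unions are closed. Nilpotents do not affect Chow groups, and we always give strata the reduced structure.

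For $\Gamma\in\CH(Z\times C^m)$ and $\Xi\in\CH(C^m\times A)$, define $\Gamma\circ\Xi\in\CH(Z\times A)$ as usual: pull back $\Gamma\times\Xi$ along the diagonal of $C^m$, and push forward.

\begin{defn}\label{def:generated}
A stack $Z$ is \emph{generated by $C$} if, for every stack $A$, the group $\CH(Z\times A)$ is spanned by the classes $\Gamma\circ\Xi$ with $m\ge0$.
\end{defn}

When $C$ is understood, we just say that $Z$ is \emph{generated}. The case where $m=0$ suffices is the Chow--K\"unneth generation property used in \cite{CL}, and the next lemma is modelled on the properties established there. A related notion for motives appears in \cite{Ar}. The curve $C$ is generated, by taking $\Gamma$ to be the diagonal. A stack generated by $\PP^1$ needs only $m=0$, because $\CH((\PP^1)^m\times A)$ is spanned by exterior products. It is therefore generated by every curve.

\begin{lem}\label{lem:formal}
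\begin{itemize}
\item[(a)] An open substack of a generated stack is generated. A stack with a stratification by generated stacks is generated.
\item[(b)] A product of generated stacks is generated.
\item[(c)] If $Z'\to Z$ is projective and surjective and $Z'$ is generated, then so is $Z$.
\item[(d)] Projectivized vector bundles and $GL_k$-torsors over a generated stack are generated.
\item[(e)] Let $Z'\to Z$ be an affine bundle, or a torsor under a connected solvable linear group. Then $Z'$ is generated if and only if $Z$ is.
\item[(f)] Let $H$ be a connected solvable linear group acting on $F$, and let $Z'\to Z$ be an $H$-torsor. If $Z$ and $F$ are generated, then so is the twisted product $Z'\times^HF$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from the localization sequence, which also lets us extend $\Gamma$ from an open substack. For (b), apply the definition to each factor in turn. Part (c) holds because pushforward along a projective surjection is surjective on rational Chow groups \cite[Appendix B]{BS}. Part (d) follows from the projective bundle formula, homotopy invariance and (a).

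For (e), pullback along an affine bundle is an isomorphism on Chow groups. A connected solvable group is an iterated extension of copies of $\mathbb G_a$ and $\mathbb G_m$, so it remains to treat a $\mathbb G_m$-torsor. If $c_1$ is its Chern class, then
\[
\CH(Z'\times A)=\CH(Z\times A)\big/\big(c_1\cap\CH(Z\times A)\big).
\]
So $Z'$ is generated if $Z$ is. Conversely, if $Z'$ is generated, every $\alpha\in\CH_k(Z\times A)$ has the form $\sum\Gamma_i\circ\Xi_i+c_1\cap\alpha'$ with $\alpha'\in\CH_{k+1}(Z\times A)$. Since $c_1\cap(\Gamma\circ\Xi)=(c_1\cap\Gamma)\circ\Xi$, we conclude by descending induction on $k$.

Part (f) follows from (b) and (e), as $Z'\times F\to Z'\times^HF$ is an $H$-torsor.
\end{proof}

\subsection{Galleries}
Let $\mathrm{Fl}$ be either $G/B$ or the reduced affine flag variety of $G$. Each simple reflection $s$ gives a $\PP^1$-bundle $\mathrm{Fl}\to\mathrm{Fl}_s$. A gallery of type $(s_1,\dots,s_\ell)$ is a sequence $(c_0,\dots,c_\ell)$ in $\mathrm{Fl}$ such that $c_{i-1}$ and $c_i$ have the same image in $\mathrm{Fl}_{s_i}$. The galleries with a fixed $c_0$ form a Bott--Samelson variety $\Sigma$. The following is a form of Deodhar's decomposition \cite{Deo}; for the affine case see also \cite{GL}, \cite{PRS}.

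\begin{lem}\label{lem:gallery}
Let $O\subset\mathrm{Fl}$ be an orbit of any Borel subgroup (respectively, Iwahori subgroup). The locus in $\Sigma$ where $c_\ell\in O$ is generated.
\end{lem}

\begin{proof}
We use induction on $\ell$, the case $\ell=0$ being clear. Let $\bar O$ be the image of $O$ in $\mathrm{Fl}_{s_\ell}$. Its preimage in $\mathrm{Fl}$ consists of two orbits: a closed section over $\bar O$, and the complementary affine line bundle. By induction, the locus $F$ of galleries $(c_0,\dots,c_{\ell-1})$ with $c_{\ell-1}$ over $\bar O$ is generated. The locus in the statement is $F\times_{\bar O}O$, which is either $F$ or an affine line bundle over $F$.
\end{proof}

\section{Bundles with two reductions}\label{sec:pairs}

Let $U\subset C^m$ be a locally closed subvariety which avoids the diagonals and is generated. Fix parabolic subgroups $P,P'\supset B$, degrees $d,d'$, and elements $u_j,u'_j$ of the Weyl group $W$ for $1\le j\le m$. Let $\cR$ be the stack parameterizing:
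\begin{itemize}
\item a point $x=(x_1,\dots,x_m)\in U$, a $G$-bundle $E$, and flags $b_j\in E_{x_j}/B$;
\item sections $\tau$ of $E/P$ and $\tau'$ of $E/P'$, of degrees $d$ and $d'$, such that $\tau(x_j)$ and $\tau'(x_j)$ lie in the Schubert cells of $u_j$ and $u'_j$ with respect to $b_j$.
\end{itemize}

\begin{prop}\label{prop:pairs}
Every open substack of $\cR$ of finite type is generated.
\end{prop}

The proof takes up this section. Until Subsection \ref{sub:parabolic} we assume $P=P'=B$, so that $\cR$ itself has finite type. We may also assume $m\ge1$. Indeed, if $m=0$, replace $\cR$ by $\cR\times C$, put $b_1=\tau(x_1)$, and stratify by the position of $\tau'(x_1)$.

\subsection{Relative position}
For $w\in W$, let $\cR_w\subset\cR$ be the locus where $\tau'$ has position $w$ with respect to $\tau$ at the generic point of $C$. These loci stratify $\cR$. Let $F$ be the $B$-bundle defined by $\tau$, and put $X_w=BwB/B$. Over $\cR_w$, the reduction $\tau'$ is a section of $F\times^B\overline{X}_w$.

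The boundary $\overline X_w\setminus X_w$ is the support of a $B$-stable Cartier divisor, cut out by an extremal Pl\"ucker coordinate. Pulling it back gives a relative effective divisor $D\subset C\times\cR_w$, supported exactly where the position is not $w$. Let
\[
\cR_w^\circ\subset\cR_w
\]
be the closed locus where $D$ is supported on $\{x_1,\dots,x_m\}$.

\begin{lem}\label{lem:reduce}
If $\cR_w^\circ$ is generated for all choices of the data, then so is $\cR$.
\end{lem}

\begin{proof}
Stratify $\cR_w$ by the number $k$ of points in the support of $D$ outside $\{x_1,\dots,x_m\}$. Ordering these points as $x_{m+1},\dots,x_{m+k}$ gives a finite cover of the stratum. Put $b_j=\tau(x_j)$ at the new points, and stratify by the positions of $\tau'(x_j)$.

Each resulting piece lies in a stack $\cR^\circ_w$ for which $U$ is replaced by the open subset of $U\times C^k$ where all the points are distinct. It is the locus where $D$ has positive multiplicity at each new point. The multiplicities at the $x_j$ are upper semicontinuous and have locally constant sum, so they are locally constant. Hence the piece is open, and Lemma \ref{lem:formal} applies.
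\end{proof}

\subsection{A Hecke modification}
Write $\mathbb O=\CC[[z]]$ and $\mathbb K=\CC((z))$. Let $I\subset G(\mathbb O)$ be the preimage of $B$, and let $\mathrm{Fl}=G(\mathbb K)/I$. Put $B_w=B\cap wBw^{-1}$, so that $X_w=B/B_w$.

Let $\nu$ be a regular dominant cocharacter of $T$. Then
\begin{equation}\label{eq:contract}
z^\nu B(\mathbb O)z^{-\nu}\subset B(\mathbb O).
\end{equation}
We define a $B$-bundle $F^\nu$ which agrees with $F$ away from the $x_j$. If $z$ is a coordinate at $x_j$ and $t$ is a section of $F$ near $x_j$, we declare $tz^{-\nu}$ to be a section of $F^\nu$. By \eqref{eq:contract}, this is independent of the choices, and it makes sense in families. For each positive root $\alpha$, the degree of the associated line bundle increases by $m\langle\alpha,\nu\rangle$.

Over $\cR_w^\circ$, the reduction $\tau'$ is a section of $F\times^BX_w$ away from the $x_j$. The cell $X_w$ is an affine space whose coordinates are scaled by positive roots $\alpha$. In the trivialization $t$, the coordinates of $\tau'$ have poles at $x_j$. Their orders are bounded, since $\cR_w^\circ$ has finite type. Passing to the trivialization $tz^{-\nu}$ multiplies these coordinates by $z^{\langle\alpha,\nu\rangle}$. We may therefore fix $\nu$ so large that:
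\begin{itemize}
\item[(1)] $\tau'$ extends to a section of $F^\nu\times^BX_w$ over $C\times\cR_w^\circ$, that is, to a reduction $H$ of $F^\nu$ to $B_w$;
\item[(2)] the line bundles associated to $F^\nu$ by the positive roots have degree greater than $2g-2$.
\end{itemize}
The degree $\delta$ of the $T$-bundle induced by $H$ is determined by $d$, $m$ and $\nu$.

\begin{lem}\label{lem:solvable}
The stack $\bun^\delta_{B_w}$ of $B_w$-bundles of degree $\delta$ is generated.
\end{lem}

\begin{proof}
The Jacobian is an image of $C^g$, so it is generated. Trivializing at a point of $C$ exhibits a product of Jacobians as a $T$-torsor over $\bun_T^\delta$. Thus $\bun_T^\delta$ is generated.

Filter the unipotent radical of $B_w$ by normal subgroups $N_i$, with root groups as successive quotients. The reductions of a $TN_i$-bundle to $TN_{i+1}$ are the sections of a torsor under a root line bundle. By (2), this line bundle has no $H^1$. So $\bun_T^\delta\to\bun^\delta_{B_w}$ is a tower of affine bundles, and Lemma \ref{lem:formal}(e) applies.
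\end{proof}

\subsection{The local data}
We now recover $(E,b,\tau,\tau')$ from $H$. The section $t$ can be chosen so that $b_j$ is the point $u_j^{-1}B$. In the trivialization $tz^{-\nu}$, the pair $(E,b_j)$ is then the point $z^\nu u_j^{-1}I$ of $\mathrm{Fl}$. In an arbitrary local trivialization of $F^\nu$, it is a point of
\[
\Omega_j=B(\mathbb O)z^\nu u_j^{-1}I/I=Iz^\nu u_j^{-1}I/I.
\]
For the second equality, write $I=B(\mathbb O)N_1^-$, where $N_1^-$ is the first congruence subgroup of the opposite unipotent group. Since $\nu$ is dominant, $N_1^-$ fixes $z^\nu u_j^{-1}I$. Thus $\Omega_j$ is a Schubert cell.

Changes of the coordinate $z$ and of the trivialization of $H$ act on $\Omega_j$ through a finite dimensional connected solvable group. Let
\[
\cW\to U\times\bun^\delta_{B_w}
\]
be the corresponding twisted product with fibre $\prod_j\Omega_j$. We have constructed a morphism
\[
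\Phi:\cR_w^\circ\to\cW.
\]

Let $N'$ be the unipotent radical of $wBw^{-1}$. The orbits of $N'(\mathbb K)$ on $\mathrm{Fl}$ are indexed by the elements $\mu$ of the extended affine Weyl group. Put
\[
\Omega_j^\mu=\Omega_j\cap N'(\mathbb K)\mu I/I.
\]
These subsets are stable under $B_w(\mathbb O)$ and under changes of coordinate.

\begin{lem}\label{lem:semiinfinite}
The sets $\Omega_j^\mu$ stratify $\Omega_j$, and each of them is generated.
\end{lem}

\begin{proof}
The group $N'(\mathbb K)$ is an increasing union of conjugates $z^{-\eta}N'(\mathbb O)z^\eta$. So countably many constructible sets of the form $\Omega_j\cap z^{-\eta}N'(\mathbb O)z^\eta\mu I/I$ cover the complex variety $\Omega_j$. Finitely many of them suffice, and hence so does a single $\eta$.

The group $z^{-\eta}N'(\mathbb O)z^\eta$ lies in the Iwahori subgroup $I_1=z^{-\eta}wIw^{-1}z^\eta$, and the orbits $I_1\mu I/I$ are distinct. It follows that $\Omega_j^\mu=\Omega_j\cap I_1\mu I/I$. Since $\Omega_j$ is open in a Bott--Samelson variety, we conclude by Lemma \ref{lem:gallery}.
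\end{proof}

For $\underline\mu=(\mu_1,\dots,\mu_m)$, let $\cW_{\underline\mu}\subset\cW$ be the stratum with fibre $\prod_j\Omega_j^{\mu_j}$. It is generated, by Lemmas \ref{lem:solvable}, \ref{lem:semiinfinite} and \ref{lem:formal}(f).

\begin{lem}\label{lem:iso}
If $\Phi^{-1}(\cW_{\underline\mu})$ is non-empty, then $\Phi$ maps it isomorphically onto $\cW_{\underline\mu}$, both having the reduced structure.
\end{lem}

\begin{proof}
We construct the inverse. A point $(x,H,c_1,\dots,c_m)$ of $\cW$ defines a $G$-bundle with flags $(E,b)$, by regluing $H\times^{B_w}G$ at the $x_j$. Away from the $x_j$, the $B_w$-fixed points $B$ and $wB$ of $G/B$ give reductions $\tau,\tau'$ in position $w$. We must extend them over the $x_j$, in families. Let $t_H$ be a local section of $H$.

Locally on $\cW$, write $c_j=\beta z^\nu u_j^{-1}I$, where $\beta$ takes values in $B(\mathbb O)$. Then $t=t_H\beta z^\nu$ trivializes $E$ near $x_j$ and is compatible with $\tau$. So $\tau$ extends, and $\tau(x_j)$ has position $u_j$ with respect to $b_j$. The resulting $B$-bundle $F$ satisfies $F^\nu=H\times^{B_w}B$, and so has degree $d$.

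For $\tau'$, let $\chi$ be a regular dominant weight, and let $v_{w\chi}$ be an extremal vector of weight $w\chi$ in the corresponding representation. Write $\mu_j=z^\lambda y$ with $y\in W$. At a point of $\cW_{\underline\mu}$ we have $c_j=az^\lambda yI$ with $a\in N'(\mathbb K)$. In the trivialization $t_Haz^\lambda y$ of $E$, the flag $b_j$ is the base point of $G/B$, and the Pl\"ucker vector of $\tau'$ is
\[
y^{-1}z^{-\lambda}a^{-1}v_{w\chi}=z^{-\langle w\chi,\lambda\rangle}\,y^{-1}v_{w\chi}.
\]
Its order at $x_j$ is thus constant on $\cW_{\underline\mu}$. As $\cW_{\underline\mu}$ is reduced, dividing by this power of $z$ gives a regular, nowhere vanishing vector in the family. So $\tau'$ extends. The same formula, for all $\chi$, shows that its degree and its positions at the $x_j$ depend only on $\underline\mu$.

If $\Phi^{-1}(\cW_{\underline\mu})$ is non-empty, these invariants are $d'$ and $u'_j$. We obtain a morphism $\cW_{\underline\mu}\to\Phi^{-1}(\cW_{\underline\mu})$, which is inverse to $\Phi$ by construction.
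\end{proof}

Hence $\cR_w^\circ$ is stratified by generated stacks. With Lemma \ref{lem:reduce}, this proves Proposition \ref{prop:pairs} for $P=P'=B$.

\subsection{General parabolic subgroups}\label{sub:parabolic}
Let $\cR_0\subset\cR$ be open and of finite type. Embed $G/B$ in $\PP(V_\chi)$, where $V_\chi$ is a representation of $G$. Let $Q_a\to\cR_0$ parameterize the line subsheaves of $E\times^GV_\chi$ of degree $-a$ whose generic fibre is a point of $E/B$ lying over $\tau$. This is closed in a relative Quot scheme, so it is projective over $\cR_0$.

Every $P$-bundle on $C$ has a reduction to $B$. So the images of the $Q_a$ are closed, increase with $a$, and cover $\cR_0$. Therefore $Q_a\to\cR_0$ is surjective for large $a$. Define $Q'_a$ in the same way using $\tau'$. It is enough to show that $Q_a\times_{\cR_0}Q'_a$ is generated.

Let $Q_a^\circ\subset Q_a$ be the locus of saturated subsheaves. Twisting down by points gives projective maps $Q_{a-k}\times C^k\to Q_a$. Their images are the loci where the subsheaf has colength at least $k$ in its saturation. The stratum of $Q_a\times_{\cR_0}Q'_a$ with colengths $(k,k')$ is thus the image, under a projective surjection, of
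\[
\big(Q^\circ_{a-k}\times_{\cR_0}Q'^{\,\circ}_{a-k'}\big)\times C^{k+k'}.
\]
The first factor parameterizes pairs of $B$-reductions lifting $\tau$ and $\tau'$. Stratify it by their degrees and their positions at the $x_j$. Each stratum is open in a stack $\cR$ with $P=P'=B$, and so is generated. This completes the proof of Proposition \ref{prop:pairs}. \qed

\section{The boundary}\label{sec:boundary}

\subsection{Rational tails}
For $v\in W$, let $B(v)=B\cap vPv^{-1}$ be the stabilizer in $B$ of the point $vP\in X$. This group is connected and solvable.

We regard a tail as a genus zero stable map to $X$ with one marking, the root, and possibly a second marking $y$. Fix the following data:
\begin{itemize}
\item the dual graph, with all components and special points labelled;
\item the degree of each component;
\item the image $uP$ of the root, where $u\in W$;
\item for each other special point, a Schubert cell containing its image.
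\end{itemize}
Let $\mathcal T$ be the stack of such tails. If $y$ is present, we include in $\mathcal T$ the choice of a point, over the image of $y$, in a Bott--Samelson variety $\Sigma\to X$. In this case we also allow the tail to be empty, and then $\mathcal T$ is the fibre of $\Sigma$ over $uP$. The group $B(u)$ acts on $\mathcal T$.

\begin{lem}\label{lem:tails}
The stack $\mathcal T$ is generated.
\end{lem}

\begin{proof}
There are two building blocks. The first is the fibre $\Sigma_v$ of $\Sigma$ over a point $vP$. The preimage of the cell $BvP/P$ in $\Sigma$ is $B\times^{B(v)}\Sigma_v$, and it is generated by Lemma \ref{lem:gallery}. Applying Lemma \ref{lem:formal}(e) twice, we see that $B\times\Sigma_v$, and then $\Sigma_v$, are generated.

The second is the stack of single components. Let $\mathcal N$ be the variety of tuples $(f,z_1,\dots,z_k)$ where the $z_j\in\mathbb A^1$ are distinct, $f:\PP^1\to X$ has a given degree, $f(\infty)=vP$, and each $f(z_j)$ lies in a given Schubert cell. Apply Proposition \ref{prop:pairs} to the curve $\PP^1$ and the points $z_1,\dots,z_k,\infty$. Take $\tau$ to be a $B$-reduction of degree zero passing through all the flags, and take $\tau'=f$. A $B$-bundle of degree zero on $\PP^1$ is trivial, with automorphism group $B$. The stack $\cR$ is therefore
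\[
[(B\times^{B(v)}\mathcal N)/B]=[\mathcal N/B(v)].
\]
Hence $\mathcal N$ is generated by $\PP^1$, and so by $C$. The same holds for its stack quotient by the connected solvable group $\mathrm{Aut}(\PP^1,\infty)$.

Now build $\mathcal T$ outwards from the root. Each step attaches a component, or a point of $\Sigma$, at a special point whose image lies in a fixed cell $BvP/P$. The elements of $B$ carrying $vP$ to this image form a $B(v)$-torsor. So the step is a twisted product with one of the two building blocks, and Lemma \ref{lem:formal}(f) applies.
\end{proof}

\subsection{The fibre product}

\begin{proof}[Proof of Theorem \ref{thm:square}]
Suppose first that $\cY$ is a family of Quot schemes or isotropic Quot schemes. Stratify by the colength $k$ of the subsheaf $S$ in its saturation, and note that the saturation of an isotropic subsheaf is isotropic. The stratum is the image, under a projective surjection, of the stack of chains
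\[
S=S_k\subset\dots\subset S_1\subset S_0\subset V
\]
with $S_0$ saturated and each $S_{i-1}/S_i$ of length one. Choosing $S_i\subset S_{i-1}$ amounts to taking a product with $C$ and then a projective bundle. The subbundle $S_0$ is a section of a Grassmann bundle $E/P$. (For maximal orthogonal Grassmannians there are two choices of $P$.)

By Lemma \ref{lem:formal}, we may thus assume that each of $\cY,\cY'$ is either a family of Gromov--Witten varieties or a family of spaces of sections. The second case is treated like the first, with no tails and no Schubert conditions.

Stratify $\cY\times_{\cB}\cY'$ by the dual graphs and component degrees of the two maps. Label all components and nodes, which is a finite cover. Stratify further by the coincidences among the $p_i$ and the points of $C$ at which tails are attached. Let $x_1,\dots,x_m$ be the distinct points so obtained, starting with $p_1,\dots,p_n$. They range over an open subset $U$ of $\{p\}\times C^{m-n}$.

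Next choose flags $b_j$ at $x_{n+1},\dots,x_m$, which is a projective surjection. Let $\tau,\tau'$ be the restrictions of the two maps to the component $C$. Finally, stratify by the positions with respect to $b_j$ of $\tau(x_j)$, of $\tau'(x_j)$, and of the images of all special points lying over $x_j$.

Each stratum now maps to a finite type open substack of a stack $\cR$. The trivializations of $E_{x_j}$ which carry $(b_j,\tau(x_j))$ to $(B,u_jP)$ form a $B(u_j)$-torsor, and similarly for $\tau'$. In such a trivialization, the remaining data of the first map over $x_j$, if there are any, form a point of a stack $\mathcal T$. The same is true for the second map. So the stratum is a twisted product, with connected solvable structure group, whose fibre is a product of stacks $\mathcal T$. It is generated by Proposition \ref{prop:pairs} and Lemmas \ref{lem:tails} and \ref{lem:formal}(f).
\end{proof}

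\section{Invariant cycles}\label{sec:invariant}

We use two theorems of Deligne \cite[II, 4.1.1 and 4.2.6]{De}. For a smooth projective family over a smooth connected quasi-projective base, the monodromy representation is semisimple. Its invariants are the image of the cohomology of any smooth compactification of the total space. In particular, they carry a Hodge structure which is independent of the fibre.

Let $\cS\to M$ be a chart, and put $Z=\cY_{\cS}\times_{\cS}\cY'_{\cS}$. Take a finite cover of $Z$ by a scheme \cite[16.6]{LMB}, and resolve its singularities. This gives a projective surjection
\[
\phi:\widetilde Z\to Z
\]
with $\widetilde Z$ a smooth scheme, projective over $\cS$. In this section we shrink $\cS$ so that $\widetilde Z\to\cS$ is smooth and the groups $H_*(Z_s)$ form a local system. The image of $\phi_*:H_*(\widetilde Z_s)\to H_*(Z_s)$ is $H^{\mathrm{pure}}_*(Z_s)$, by \cite[III, 8.2.5]{De}.

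\subsection{A fixed curve}
Let $\cS_0$ be a connected component of a fibre of $\cS\to M$. Let $C$ be the corresponding curve, and write $Z_0$ and $\widetilde Z_0$ for the restrictions to $\cS_0$.

\begin{prop}\label{prop:fixed}
There are finitely many homogeneous classes $\Gamma_i\in\CH(Z_0\times C^{m_i})$ with the following properties.
\begin{itemize}
\item[(i)] For every variety $A$, every class in $\CH(Z_0\times A)$ has the form $\sum_i\Gamma_i\circ\Xi_i$.
\item[(ii)] For $s\in\cS_0$, every $\pi_1(\cS_0,s)$-invariant class in $H_*^{\mathrm{pure}}(Z_s)$ lies in the image of the map
\begin{equation}\label{eq:gamma}
\bigoplus_iH^*(C^{m_i})\to H_*^{\mathrm{pure}}(Z_s)
\end{equation}
induced by the Gysin restrictions of the $\Gamma_i$ to the fibre over $s$.
\end{itemize}
\end{prop}

\begin{proof}
Let $j:\widetilde Z_0\to\overline Z$ be a smooth projective compactification, and put
\[
\Theta=(\phi,j)_*[\widetilde Z_0]\in\CH(Z_0\times\overline Z).
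\]
The stack $Z_0$ is generated, by Theorem \ref{thm:square} and Lemma \ref{lem:formal}(a),(d). So we can write
\begin{equation}\label{eq:theta}
\Theta=\sum_i\Gamma_i\circ\Psi_i,\qquad\Psi_i\in\CH(C^{m_i}\times\overline Z).
\end{equation}
Composition with $\Theta$ is the map $\phi_*j^*:\CH(\overline Z\times A)\to\CH(Z_0\times A)$. This map is surjective, which gives (i).

By semisimplicity, an invariant class in $H^{\mathrm{pure}}_*(Z_s)$ lifts to an invariant class on $\widetilde Z_s$. The Poincar\'e dual of the lift is the restriction of a class on $\overline Z$. So the original class is in the image of the correspondence $\Theta|_s$. Restricting \eqref{eq:theta} to the fibre over $s$ gives (ii).
\end{proof}

Call $C$ \emph{Hodge general} if the Hodge group of $H^1(C)$ is $Sp_{2g}$. A very general curve has this property. For such a curve, the Hodge classes on $C^m$ are the $Sp_{2g}$-invariants. By Weyl's first fundamental theorem they are polynomials in divisor classes, and hence algebraic.

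\begin{cor}\label{cor:hodge}
If $C$ is Hodge general, then every $\pi_1(\cS_0,s)$-invariant Hodge class in $H_*^{\mathrm{pure}}(Z_s)$ is the class of the restriction of an element of $\CH(Z_0)$.
\end{cor}

\begin{proof}
Up to Tate twists, \eqref{eq:gamma} is a morphism of polarizable Hodge structures. A Hodge class in its image is therefore the image of Hodge classes on the $C^{m_i}$. These are represented by cycles $\xi_i$, and we take $\sum_i\Gamma_i\circ\xi_i$.
\end{proof}

\subsection{Varying the curve}

\begin{proof}[Proof of Theorem \ref{thm:invariant}]
Let $\mathbb I\subset H_k^{\mathrm{pure}}(Z_s)$ be the subspace of $\pi_1(\cS)$-invariants. It is a quotient of the invariants for $\widetilde Z\to\cS$, so its Hodge structure is independent of $s$. We claim that $\mathbb I$ consists of Hodge classes.

By Proposition \ref{prop:fixed}, $\mathbb I$ is a summand of a sum of Tate twists of Hodge structures $H^l(C^m)$, for every curve $C$ which occurs in $\cS$. If $g=0$, the claim follows. Suppose $g\ge1$. Write $\theta_{\mathbb I}$ and $\theta_C$ for the actions of $U(1)$ defining the Hodge structures on $\mathbb I$ and $H^1(C)$. After choosing a symplectic basis, $\theta_C$ takes values in $Sp_{2g}(\mathbb R)$.

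For each Hodge general $C$ occurring in $\cS$, we obtain a representation $\rho:Sp_{2g}\to GL(\mathbb I)$, defined over $\QQ$, with $\rho\circ\theta_C=\theta_{\mathbb I}$. There are countably many possible $\rho$. A non-trivial $\rho$ has finite kernel, so it is compatible with at most one $\theta_C$. Since uncountably many $\theta_C$ occur, some $\rho$ is trivial. Hence $\theta_{\mathbb I}$ is trivial, which is the claim.

Corollary \ref{cor:hodge} now shows that $\mathbb I$ is algebraic at every point of $\cS$ whose curve is Hodge general. This proves the theorem for very general data. If $Y$ and $Y'$ are unobstructed, Lemma \ref{lem:smooth} gives a chart through the given point over which $Z$ is smooth and proper. An invariant class is algebraic on its very general fibre, and therefore on every fibre by specialization.
\end{proof}

\section{Chow--K\"unneth decompositions}\label{sec:CK}

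Choose a chart over which $\cY_{\cS}$ is smooth of relative dimension $e$, and let $h$ be a relatively ample class on the coarse space. Take $\cY'=\cY$, shrink the chart as in Section \ref{sec:invariant}, and keep the notation used there. We use the intersection theory of smooth Deligne--Mumford stacks \cite{Vi}.

\subsection{Relative correspondences}
The groups $\cA^k=\CH^{e+k}(Z_0)$ form a graded algebra under composition relative to $\cS_0$. We write this product by juxtaposition. Its unit is the relative diagonal $\Delta$, and transposition is an anti-involution $\gamma\mapsto\gamma^t$.

\begin{lem}\label{lem:algebraic}
Every $\gamma\in\cA^0$ satisfies a non-zero polynomial equation over $\QQ$.
\end{lem}

\begin{proof}
The algebra $\cA^0$ acts on $\CH(Z_0\times A)$ by relative composition on the left. This action commutes with composition over powers of $C$ on the right. Let $a_i$ be the codimension of $\Gamma_i$. By Proposition \ref{prop:fixed}(i),
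\[
\gamma\,\Gamma_i=\sum_j\Gamma_j\circ\Xi_{ji},\qquad\Xi_{ji}\in\CH^{m_j+a_i-a_j}(C^{m_j}\times C^{m_i}).
\]
The matrix $\Xi$ is an endomorphism of the Chow motive $\bigoplus_i\mathfrak h(C^{m_i})(m_i-a_i)$. Writing $\Gamma=(\Gamma_i)$, we get $f(\gamma)\Gamma=\Gamma\circ f(\Xi)$ for every polynomial $f$.

Kimura \cite{Ki} proved that this motive is finite dimensional, and that its homologically trivial endomorphisms are therefore nilpotent. Hence $f(\Xi)=0$, where $f$ is a power of the characteristic polynomial of $\Xi$ on cohomology. By Proposition \ref{prop:fixed}(i) again, $\Delta=\Gamma\circ\xi$ for some cycles $\xi=(\xi_i)$. Thus
\[
f(\gamma)=f(\gamma)\Delta=\Gamma\circ f(\Xi)\circ\xi=0.\qedhere
\]
\end{proof}

\subsection{Construction of the projectors}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $Y=Y_s$, where $s\in\cS_0$ and $C$ is Hodge general. Consider the operator which multiplies $H^i(Y)$ by $i-e$. For each $i<e$, consider also the operator which is the inverse of $h^{e-i}$ on $H^{2e-i}(Y)$ and is zero in other degrees. These are monodromy invariant Hodge classes on $Y\times Y$. By Corollary \ref{cor:hodge}, they are induced by classes $\gamma\in\cA^0$ and $\lambda_i\in\cA^{i-e}$. After averaging with the transposes, we may assume
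\[
\gamma^t=-\gamma,\qquad\lambda_i^t=\lambda_i.
\]

The algebra $\QQ[\gamma]$ is finite dimensional by Lemma \ref{lem:algebraic}. Let $\epsilon_i\in\QQ[\gamma]$ be the idempotent of the generalized eigenspace of $\gamma$ with eigenvalue $i-e$. The $\epsilon_i$ are orthogonal, they satisfy $\epsilon_i^t=\epsilon_{2e-i}$, and $\epsilon_i$ acts on cohomology as the projection onto $H^i(Y)$.

We now refine these idempotents to obtain (iii). Fix $i<e$, and put
\[
u=\epsilon_{2e-i}\,h^{e-i}\,\epsilon_i,\qquad v=\epsilon_i\,\lambda_i\,\epsilon_{2e-i}.
\]
Both are symmetric. The element $vu\in\epsilon_i\cA^0\epsilon_i$ acts as the identity on $H^i(Y)$, and it is algebraic over $\QQ$ by Lemma \ref{lem:algebraic}. Let $\pi_i\in\QQ[vu]$ be the idempotent complementary to the generalized kernel of $vu$. Then $\pi_i=f(vu)$ for a polynomial of the form $f(t)=tq(t)$. So $\pi_i$ lies in $\epsilon_i\cA^0\epsilon_i$, and it still acts as the projection onto $H^i(Y)$. Define
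\[
\pi_{2e-i}=\pi_i^t=f(uv).
\]
We have $u\pi_i=\pi_{2e-i}u=\pi_{2e-i}h^{e-i}\pi_i$. Put $v'=\pi_iq(vu)v$. Then
\[
v'(u\pi_i)=\pi_if(vu)\pi_i=\pi_i,\qquad(u\pi_i)v'=\pi_{2e-i}f(uv)=\pi_{2e-i}.
\]
Thus $u\pi_i$ is an isomorphism. Finally, set $\pi_e=\Delta-\sum_{i\ne e}\pi_i$. The restrictions of the $\pi_i$ to $Y_s\times Y_s$ satisfy (i), (ii) and (iii).

Now let $Y$ be any unobstructed space of reductions. By Lemma \ref{lem:smooth}, $Y=Y_{s_0}$ for a point $s_0$ of a chart $\cS$ over which the family is smooth. The family is defined over a countable algebraically closed field $k\subset\CC$. Choose $s\in\cS$ generic over $k$ and so general that the first part of the proof applies to $Y_s$. The projectors, the inverses in (iii), and the rational equivalences between them are defined over a finitely generated extension of $k(\cS)$. They therefore spread out over an irreducible variety $\cS'$ dominating $\cS$.

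Choose a smooth pointed curve mapping to $(\cS,s_0)$ whose generic point lifts to $\cS'$. Specialization along this curve commutes with composition, transposition and the cycle class map \cite[20.3]{Fu}. It gives the required correspondences on $Y\times Y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:charp}]
The curve and the vector bundle lift to the ring of Witt vectors. Unobstructedness means that $\Ext^1(S,V/S)=0$ at every point of the Quot scheme. So the relative Quot scheme is smooth and projective over this ring. Its geometric generic fibre is defined over a countable field of characteristic zero, and thus satisfies Corollary \ref{cor:standard}. The Lefschetz conjecture is independent of the polarization \cite{Kl}, so it holds for a polarization defined on the whole family. Specializing the Lefschetz and K\"unneth cycles completes the proof.
\end{proof}

\end{document}
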